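\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\End{\mathrm{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Closed alcove walks, spherical Hecke algebras\\ and saturation in type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $R$ be an irreducible simply laced root system, with root lattice $Q$ and
Hall-Littlewood polynomials $P_\mu$. For a triple
$\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of dominant integral weights let
$$m(\lambda)=(\hbox{coefficient of $P_{-w_0\lambda_3}$ in $P_{\lambda_1}P_{\lambda_2}$}).$$
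Up to normalization these are the structure constants of the spherical Hecke
algebra. The product formula of Kapovich-Millson [KM] and Schwer [Sc], in the
form given by Ram [Ra], writes $m(\lambda)$ as a sum over positively folded
alcove walks. It does not say when this sum is nonempty.

Two conditions are necessary [KLM3]. The sum $\lambda_1+\lambda_2+\lambda_3$
must lie in $Q$, and $\lambda$ must satisfy the generalized triangle
inequalities, which say that the compact adjoint orbits of the $\lambda_i$
contain three elements with sum zero. Call such a triple \emph{admissible}.
The saturation conjecture of Kapovich and Millson (see [KM, Question 1.3])
predicts that $V(\lambda_1)\otimes V(\lambda_2)\otimes V(\lambda_3)$ has a
nonzero invariant for every admissible $\lambda$, and this would give
$m(\lambda)\ne0$. The conjecture was proved in type $A$ by Knutson-Tao [KT] and
in type $D$ in the recent preprint [OA], after low rank cases in [KKM] and [Ki].
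In type $E$ the general result is that of Kapovich-Leeb-Millson [KLM3]:
$m(N\lambda)\ne0$ when $N$ is a multiple of $k_R=6$, $12$, $60$, for $E_6$,
$E_7$, $E_8$ respectively. The main result of this paper replaces divisibility
by $k_R$ with a short list of possible exceptions.

\begin{thm}\label{main}
Let $\lambda$ be admissible and let $N$ be a positive integer. Then
$m(N\lambda)\ne0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $R$ has type $A$ or $D$;
\item[(b)] $R$ has type $E_6$ and $N\ne1$;
\item[(c)] $R$ has type $E_7$ and $N\ne1,5$;
\item[(d)] $R$ has type $E_8$ and $N\in\{10,12,15,16,17,18\}$ or $N\ge20$,
provided that $N$ is even or that no $\lambda_i$ is a multiple of the highest root.
\end{enumerate}
\end{thm}

Part (a) is known, by [KT] and [OA], and the proof given here is independent of
both. Kapovich and Millson showed that $m(\lambda)\ne0$ implies the existence of
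a tensor invariant for $k_R\lambda$. So the theorem also lowers their tensor
saturation factors $36$, $144$, $3600$ to $12$, $24$, $600$.

The theorem falls short of the conjecture. It does not reach $N=1$ in type $E$,
it concerns the Hecke algebra rather than the representation ring, and in (d) it
leaves one family of triples untreated for odd $N$. Remark \ref{rem} says where
the argument stops.

The method is to treat the three sides of a triangle symmetrically:
\begin{align*}
\hbox{triangles in the building}
&\ \longleftrightarrow\ \hbox{periodic polygons which can be folded shut}\\
&\ \longleftrightarrow\ \hbox{positive affine braids with nonzero trace.}
\end{align*}
The vertices of a polygon are allowed to lie anywhere, and the problem is to
move them to the weight lattice. If $R$ has rank $n$, the proof provides
\begin{enumerate}
\item[(1)] a polygon which closes with only $n$ folds, coming from a semistable
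triple of flags in the most special relative position (Section 5.2),
\item[(2)] a vertex at which one more fold can be inserted, so that the roots of
the folds generate $Q$ (Sections 4 and 5.3),
\item[(3)] a line along which the new polygon slides, keeping its side lengths,
through a whole interval of a Farey sequence (Section 5.4).
\end{enumerate}

The plan of passing from $n$ folds to a one parameter family with $n+1$ folds is
the plan of [OA] in type $D$. There the folds are moved one by one and
coincidences among them are resolved in coordinates. Here the whole polygon is
translated and the quadratic relation of the Hecke algebra keeps the count, so
that singular weights need no separate treatment. The construction of triangles
as fixed points is from [KLM2]. Shortening a closed gallery by a continuous
deformation is an idea familiar from the work of He-Nie [HN].

\section{The affine Weyl group}

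This section fixes notation and isolates the triples which do not come from a
smaller root system. The fact to retain is Lemma \ref{cyclic}.

Let $R\subseteq\fh_\RR^*$ be simply laced of rank $n=\dim\fh_\RR^*$, with
$\ip{\alpha}{\alpha}=2$ for $\alpha\in R$. Let $Q\subseteq P$ be the root and
weight lattices and $W$ the Weyl group. The \emph{walls} are the hyperplanes
$$H_{\alpha,j}=\{y\ |\ \ip{y}{\alpha}=j\},\qquad \alpha\in R,\ j\in\ZZ.$$
The reflections $s_H$ in the walls generate $W_{\mathrm{aff}}=Q\rtimes W$, which
acts simply transitively on the alcoves.

Let $r_j$ be the reflection in $H_{\beta_j,k_j}$ and let $g=r_f\cdots r_1$. Then
\begin{equation}\label{cj}
gy-y=\sum_{j=1}^f c_j(y)\beta_j,\qquad\hbox{where}\quad
c_j(y)=k_j-\ip{y}{\beta_j}-\sum_{i<j}c_i(y)\ip{\beta_i}{\beta_j}.
\end{equation}
In particular, for every positive integer $d$,
\begin{equation}\label{tri}
\hbox{all $c_j(y)\in\frac1d\ZZ$}\qquad\hbox{if and only if}\qquad
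\hbox{all $\ip{y}{\beta_j}\in\frac1d\ZZ$.}
\end{equation}

A \emph{subsystem} is a subset $R'\subseteq R$ with $R'=R\cap\ZZ R'$. Let $G$ be
the simply connected complex group with root system $R$. A subsystem determines
a connected reductive subgroup containing the maximal torus, with compact form
$K'$ and Weyl group $W'$. Identify $\fh_\RR^*$ with the Hermitian part of the
Cartan subalgebra. A triple $\mu=(\mu_1,\mu_2,\mu_3)$ in $\fh_\RR^*$ is
\emph{$R'$-balanced} if
\begin{equation}\label{bal}
A_1+A_2+A_3=0\qquad\hbox{for some $A_i\in\mathrm{Ad}(K')\mu_i$.}
\end{equation}
This is a closed condition, it persists when $R'$ is enlarged, and it implies
that $\mu_1+\mu_2+\mu_3\in\RR R'$. Thus $\lambda$ is admissible if it is
$R$-balanced with sum in $Q$.

A \emph{reduction} of an admissible triple $\lambda$ is a pair $(R',\mu)$ such
that $\mu_i\in W\lambda_i$ and $\mu$ is $R'$-balanced. Its \emph{class} is the
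image of $\mu_1+\mu_2+\mu_3$ in $Q/\ZZ R'$, and its \emph{index} is the order of
this group. The triple $\lambda$ is \emph{primitive} if it has no reduction of
class $0$ with $R'\ne R$.

\begin{lemma}\label{cyclic}
Let $R$ be irreducible and let $(R',\mu)$ be a reduction of a primitive triple.
Then $Q/\ZZ R'$ is finite, it is generated by the class of the reduction, and
its order is $1$ or a coefficient of the highest root.
\end{lemma}
\begin{proof}
The subsystem $R\cap\RR R'$ has root lattice $Q\cap\RR R'$, so it gives a
reduction of class $0$. Hence $R'$ has rank $n$.

Suppose that $Q'\supseteq\ZZ R'$ is a sublattice with $Q/Q'$ cyclic. Then
$Q'=\{x\in Q\ |\ \ip{x}{v}\in\ZZ\}$ for some $v$. This $v$ lies on $n$
independent walls, so it is a vertex of an alcove. Inspection of the vertices of
the fundamental alcove shows that $Q'$ is generated by roots and that its index
is $1$ or a coefficient of the highest root. If the class did not generate
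$Q/\ZZ R'$ then $\mu_1+\mu_2+\mu_3$ would lie in such a $Q'$ of prime index, and
$(R\cap Q',\mu)$ would have class $0$. So the class generates, and we may take
$Q'=\ZZ R'$.
\end{proof}

\section{The affine Hecke algebra}

The affine Hecke algebra has basis $\{T_x\ |\ x\in W_{\mathrm{aff}}\}$, with
$T_xT_{x'}=T_{xx'}$ when lengths add and
$$T_s^2=1+zT_s,\qquad\hbox{where $z=q-q^{-1}$,}$$
for the simple reflections $s$. The coefficient of $T_1$ is a trace $\tau$, and
$\tau(T_xT_{x'})$ is $1$ if $xx'=1$ and $0$ otherwise. This section attaches a
value of $\tau$ to a polygon and determines how it changes when the polygon moves.

\subsection{Polygons}

A \emph{polygon} $\Gamma$ is a sequence of \emph{vertices}
$(y_k)_{k\in\ZZ}$ in $\fh_\RR^*$ together with an element
$g\in W_{\mathrm{aff}}$, the \emph{holonomy}, such that $y_{k+3}=gy_k$. Its
\emph{sides} are
$$\mu_k=y_k-y_{k-1},\qquad\hbox{so that}\quad \mu_{k+3}=w\mu_k,$$
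where $w$ is the linear part of $g$. It has \emph{type} $\lambda$ if
$\mu_i\in W\lambda_i$ for $i=1,2,3$. If the $\lambda_i$ are integral then all
the vertices are congruent modulo $P$. A polygon is deformed by moving three
consecutive vertices freely and keeping $g$ fixed.

A polygon is \emph{generic} if no vertex is on a wall and the sides cross the
walls one at a time. In that case let $x_k\in W_{\mathrm{aff}}$ be the relative
position of the alcoves of $y_{k-1}$ and $y_k$, and put
$$\tau(\Gamma)=\tau(T_{x_1}T_{x_2}T_{x_3})=\sum_{f\ge0}\tau_f(\Gamma)z^f.$$
This depends only on the alcoves of the vertices and is unchanged by a shift of
the indices.

Follow the path $y_0\to y_1\to y_2\to y_3$. Whenever it is about to cross a wall
towards the side containing $y_0$, allow a \emph{fold}, which reflects the rest
of the path in that wall. A \emph{closing} of $\Gamma$ is a choice of folds
after which the path ends at $y_0$. Multiplying out the product one generator at
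a time, as in [Ra, Section 3], gives
\begin{equation}\label{count}
\tau_f(\Gamma)=(\hbox{number of closings of $\Gamma$ with $f$ folds}).
\end{equation}
All the folds of a closing are on the second side. Indeed, the first side moves
away from $y_0$, and $\tau(T_xT_{x_3})$ is a constant for every $x$. If the folds
occur where the unfolded path crosses $H_1,\ldots,H_f$ then
\begin{equation}\label{holo}
g=s_{H_f}\cdots s_{H_1}.
\end{equation}
The \emph{subsystem of the closing} is the smallest subsystem containing the
roots of these walls.

A polygon is \emph{closable} if it is a limit of generic polygons which have a
closing. Let $\mathcal B$ be the Bruhat-Tits building of type $R$ over a field of
Laurent series. Given a triangle in $\mathcal B$, choose an alcove at each
vertex and join these alcoves by minimal galleries. This closed gallery unrolls
to a periodic gallery in $\fh_\RR^*$, and the triangle unrolls to a polygon.
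Retraction onto an apartment from the first alcove shows that this polygon is
closable. Conversely, since $\mathcal B$ is thick, every closing lifts to a
closed gallery in $\mathcal B$. So the closable polygons are the unrolled
triangles, whatever the residue field.

These definitions make sense for a subsystem $R'$, using only the walls of $R'$
and the group $\ZZ R'\rtimes W'$ acting on all of $\fh_\RR^*$. We shall use the
following theorem of [KLM1-2]: \emph{the vector side lengths of a triangle in a
thick Euclidean building with Weyl group $W'$ form an $R'$-balanced triple.}

\begin{prop}\label{basic}
Let $\lambda$ be admissible and let $N$ be a positive integer.
\begin{enumerate}
\item[(a)] If there is a closable polygon of type $\lambda$ with $Ny_0\in P$ then
$m(N\lambda)\ne0$.
\item[(b)] If a generic polygon has a closing with subsystem $R'$ then
$(\mu_1,\mu_2,\mu_3)$ is $R'$-balanced.
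\item[(c)] Let $(R',\mu)$ be a reduction of $\lambda$ of class $0$, and let
$\lambda'$ be the admissible triple for $R'$ given by the projections of the
$\mu_i$ to $\RR R'$. If $m(N\lambda')\ne0$ for $R'$ then $m(N\lambda)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Under the Satake isomorphism $P_\mu$ is a multiple of the characteristic
function of a double coset [Ra, Theorem 4.2b]. So $m(\lambda)\ne0$ exactly when
$\mathcal B$ has a triangle with special vertices and side lengths $\lambda$,
that is, when some closable polygon of type $\lambda$ has $y_0\in P$. Dilation
by $N$ takes walls to walls and closings to closings.

(b) The closing is also a closing for $R'$, so it lifts to the building of $R'$.

(c) Take a closable polygon for $R'$ in $\RR R'$ of type $N\lambda'$, translated
so that $y_0=0$. Add to its sides the components of the $N\mu_i$ orthogonal to
$R'$, which have sum zero. The result has type $N\lambda$ and $y_0=0$, and a
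closing for $R'$ is a closing for $R$.
\end{proof}

\subsection{Switches}

Suppose that the vertex $y_k$ of $\Gamma$ lies on a wall $H$. The \emph{switch}
of $\Gamma$ at $(k,H)$ is the polygon with the same vertices $y_k$, $y_{k+1}$,
$y_{k+2}$ and with holonomy $gs_H$. It also has the same vertex $y_{k+3}$, and
hence the same type. Switching twice gives $\Gamma$ back. From the definition,
\begin{equation}\label{run}
\hbox{if $y_{k-1},y_k\in H$ then the switches at $(k-1,H)$ and $(k,H)$ are equal.}
\end{equation}

\begin{lemma}\label{cross}
Let $\Gamma^+$ and $\Gamma^-$ be generic polygons which differ by moving $y_k$
across a single wall $H$, and suppose that in $\Gamma^-$ the vertices $y_k$ and
$y_{k+1}$ are on the same side of $H$.
\begin{enumerate}
\item[(a)] If $H$ separates $y_{k-1}$ from $y_{k+1}$ then
$\tau(\Gamma^+)=\tau(\Gamma^-)$.
\item[(b)] Otherwise
$$\tau(\Gamma^+)=\tau(\Gamma^-)+z\,\tau(\Gamma^0),$$
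where $\Gamma^0$ is a generic polygon close to the switch at $(k,H)$ made at the
moment of crossing.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ be the label of the panel which is crossed. In case (a) the factor $T_s$
moves from $T_{x_{k+1}}$ to $T_{x_k}$ and the product does not change. In case
(b) let $x_k$ and $x_{k+1}$ be the relative positions for $\Gamma^-$. Then
$\Gamma^+$ has
$$T_{x_k}T_s^2T_{x_{k+1}}=T_{x_k}T_{x_{k+1}}+z\,T_{x_ks}T_{x_{k+1}}$$
in place of $T_{x_k}T_{x_{k+1}}$. The last term belongs to the polygon with
holonomy $gs_H$ and the vertices $y_k,y_{k+1},y_{k+2}$ of $\Gamma^-$.
\end{proof}

\section{Centralizers}

This section proves the one statement of the paper which is checked type by
type. It says that, in a reduction of a primitive triple, the sides cannot be
parallel to too many of the missing walls. Section 5 uses only the statement.

Let $R$ be irreducible, let $\lambda$ be primitive and let $(R',\mu)$ be a
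reduction of index $d>1$. An isomorphism $Q/\ZZ R'\cong\ZZ/d\ZZ$ gives a grading
$\fg=\bigoplus_j\fg_j$ of the Lie algebra of $G$. Call $\lambda$
\emph{exceptional} if $R=E_8$, some $\lambda_i$ is a multiple of the highest
root, and $\lambda$ has a reduction of type $D_8$.

\begin{prop}\label{zeros}
Let $S$ be the set of roots of $\fg_1+\fg_{-1}$. If $\lambda$ is not exceptional
then
$$\sum_{i=1}^3\#\{\beta\in S\ |\ \ip{\mu_i}{\beta}=0\}<|S|.$$
\end{prop}

Choose $A_i\in\fg_0$ as in \eqref{bal}. For a $\fg_0$-module $V$ let $V^A$ be
the common kernel of the $A_i$ and put $k(V)=\sum_i\dim\ker(A_i|_V)$. The
complex $V\to\bigoplus_iA_iV\to V$ gives Scott's inequality [Sco],
\begin{equation}\label{scott}
k(V)\le\dim V+2\dim V^A.
\end{equation}
We have $\fg^A=0$. Otherwise the $A_i$ would commute with a nonzero Hermitian
element, and this would give a reduction of rank less than $n$. In particular
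each $A_i$ is nonzero on each simple factor of $\fg_0$, and for a factor
$\mathfrak{sl}(V)$ the $A_i$ act irreducibly on $V$ and
\begin{equation}\label{squares}
k(\End\, V)\le(\dim V)^2+2.
\end{equation}
Note that $k(\End\, V)$ is the sum of the squares of the eigenvalue
multiplicities of the three $A_i$. These multiplicities determine a dimension
vector for a star shaped quiver. We need two consequences of Crawley-Boevey's
solution of the additive Deligne-Simpson problem [CB]. If the $A_i$ act
irreducibly on $V$ then the following hold.
\begin{enumerate}
\item[(CB1)] If $k(\End\, V)=(\dim V)^2$ then the multiplicities have no common divisor.
\item[(CB2)] If $k(\End\, V)=(\dim V)^2+2$ then the eigenvalues cannot be
divided into two parts, each with total sum zero and each with dimension vector
a positive root.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{zeros}]
We must show that $k(\fg_1)<\dim\fg_1$. By \eqref{scott} it is enough to refute
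\begin{equation}\label{eq}
k(\fg_1)=\dim\fg_1.
\end{equation}
The case $d=4$ follows from the case $d=2$ by reducing the grading modulo $2$.
Let $\fl^i$ be the centralizer of $\mu_i$. It is a proper Levi subalgebra, with
root system $R_i$ and $\nu_i$ positive roots. For a graded subalgebra $\fl$ put
$t(\fl)=\dim\fl_0-\dim\fl_1$. Apply \eqref{scott} to $\fg$ and to $\fg_0$. With
$\varepsilon=\dim\fg_0-k(\fg_0)\ge0$ this gives
\begin{equation}\label{two}
\sum_i\nu_i\le|R^+|-n\qquad\hbox{and}\qquad\sum_it(\fl^i)=t(\fg)-\varepsilon.
\end{equation}

\smallskip\noindent
\emph{Case 1: $R$ has type $D$.} Here
$\fg_0=\mathfrak{so}(V')\oplus\mathfrak{so}(V'')$ and $\fg_1=V'\otimes V''$.
Since $\fg^A=0$, the space $V'\oplus V''$ is an orthogonal sum of pairwise
nonisomorphic irreducible modules for the $A_i$. Choose nontrivial summands
$U'\subseteq V'$ and $U''\subseteq V''$. By \eqref{scott} and \eqref{eq},
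$k(U'\otimes U'')=\dim U'\dim U''$. For $U=U'$ and $U=U''$,
$$k(\End\, U)=2k(\Lambda^2U)+k(U)\le(\dim U)^2.$$
By the Cauchy-Schwarz inequality, equality holds here and the multiplicities on
$U'$ and $U''$ are proportional. By (CB1) they are equal. Since $k(U)=\dim U$,
at least two of the $A_i$ have a kernel on $U$. So $U'$ and $U''$ can be
identified in such a way that the three $SO(U)$-conjugacy classes agree. Since
$k(\Lambda^2U)=\dim\Lambda^2U$, the corresponding product of three partial flag
varieties has dimension $\dim SO(U)$ and hence only one stable orbit. The
Kempf-Ness theorem gives $U'\cong U''$, a contradiction.

\smallskip\noindent
\emph{Case 2: $R'$ is $A_1A_5\subset E_6$, $A_1D_6\subset E_7$ or
$A_1E_7\subset E_8$.} Let $\theta$ be a root of the factor $A_1$ and let
$a_i=\#\{\beta\in R_i\ |\ \ip{\beta}{\theta}=1\}$. In the three types
$$\sum a_i=20,\ 32,\ 56\qquad\hbox{and}\qquad\sum\nu_i\le30,\ 56,\ 112.$$
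Since $\theta\notin R_i$, its projection to $\RR R_i$ has squared length less
than $2$ and is zero or minuscule on each component. The contribution of a
component to $2a_i-\nu_i$ is at most $0$ in types $D$ and $E$. In type $A$ it is
at most twice the squared length of the projection. Hence
$$2a_i-\nu_i\le3,$$
and this excludes $E_6$.

For $E_8$, some $a_i$ is at least $19$, so that $(R_i,a_i)$ is $(E_7,27)$ or
$(D_7,21)$. The first has $2a_i-\nu_i=-9$ and is impossible, because
$\sum(2a_i-\nu_i)\ge0$. So one of the three is $(D_7,21)$. Another has
$a_i\ge18$ and is also $(D_7,21)$. The third has $a_i=14$ and $25\le\nu_i\le28$,
so it has type $A_7$. But $14$ is not of the form $j(8-j)$.

For $E_7$, each $2a_i-\nu_i$ is at least $2$, and then $a_i\ge10$ occurs only for
$(A_6,12)$. This leaves $(A_6,12)$, $(A_6,12)$, $(A_4A_2,8)$. The centralizers of
the $\mu_i$ in $\mathfrak{so}_{12}$ then have types $A_2A_3$, $A_2A_3$,
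$A_2A_1A_1$, so $k(\CC^{12})=6+6+4$. By \eqref{scott} the $A_i$ kill a plane,
contrary to $\fg^A=0$.

\smallskip\noindent
\emph{Case 3: $R'$ is $A_7\subset E_7$ or $D_8\subset E_8$.} Let $e_i$ be the
number of positive roots in $R_i\cap S$ and put $\sigma_i=2e_i-\nu_i$. In the two
types
$$\sum e_i=35,\ 64\qquad\hbox{and}\qquad\sum\sigma_i\ge14,\ 16.$$
From the list of inner involutions, a component $A_j$, $D_j$, $E_6$ contributes
at most $\lceil j/2\rceil$, $2\lfloor j/2\rfloor$, $4$ to $\sigma_i$. For $D_6$
and $D_7$ the value $4$ does not occur.

For $E_8$, no $R_i$ is $E_7$, because $\lambda$ is not exceptional. So
$4\le\sigma_i\le6$. Then $e_i=24,21,20,18,16$ for $R_i=D_7,E_6A_1,E_6,D_6,A_7$,
and $e_i\le14$ otherwise. The only solution is $D_7,D_7,A_7$. For $D_7$ the
centralizer of $\mu_i$ in $\mathfrak{so}_{16}$ is
$\mathfrak{gl}_4\oplus\mathfrak{so}_8$, so $A_i$ has kernel of dimension $8$ on
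$\CC^{16}$. For $A_7$ it has type $A_3A_3$, and $\mu_i$ is proportional to a
lattice vector of squared length $8$. Such a vector cannot be $(a^4,b^4)$, up to
signs, with $|a|\ne|b|$. So the kernel has dimension $6$ and $k(\CC^{16})=22$.
Again the $A_i$ kill a plane.

For $E_7$, the cases with $\sigma_i\ge4$ are the following. The last row gives
the multiplicities of $A_i$ on $V=\CC^8$.
$$
\setlength{\arraycolsep}{2.5pt}\footnotesize
\begin{array}{c|ccccccccccc}
R_i&D_6&D_5A_1&D_4A_1&E_6&D_5&A_5A_1&D_4&A_3A_2A_1&A_3A_1^2&A_2A_1^3&A_1^4\\ \hline
\sigma_i&6&5&5&4&4&4&4&4&4&4&4\\
e_i&18&13&9&20&12&10&8&7&6&5&4\\
&44&422&2^4&62&422&3311&2^4&22211&221^4&21^6&1^8
\end{array}
$$
A smaller $\sigma_i$ can occur only in the pattern $6,5,3$. Then $R_i$ is
$A_2A_1^2$, with $e_i=4$ and multiplicities $21^6$, or $A_4A_2$, with $e_i=8$ and
multiplicities $3221$. (The alternative $D_4A_1$ would put $A_1^5$ inside $A_7$.)
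There are seven solutions.
\begin{enumerate}
\item[(i)] $(D_6,D_4A_1,D_4)$ and $(D_5A_1,D_5A_1,D_4A_1)$ contradict (CB1).
\item[(ii)] $(D_6,D_5A_1,A_2A_1^2)$, $(D_6,D_5,A_2A_1^3)$ and
$(D_6,D_4A_1,A_4A_2)$ have $k(\End\, V)=66$. Since $\fg_1=\Lambda^4V$, a root in
$R_i\cap S$ divides the eigenvalues of $A_i$ into two halves with sum zero. Take
this root in the largest component of $R_i$. Then both halves have the
multiplicities $22$, $211$, $1111$, in some order. This is a positive root of the
star, contrary to (CB2).
\item[(iii)] For $(D_6,D_5A_1,A_1^4)$ and $(D_6,A_5A_1,A_3A_2A_1)$ use the
minuscule module $\CC^{56}=\Lambda^2V\oplus\Lambda^2V^*$. Here $k(\CC^{56})$ is at
least $32+20+8$ and $32+20+12$, respectively. So the $A_i$ preserve a nonzero
skew form on $V$. It is nondegenerate, and its square gives a nonzero element of
$\fg_1^A$.
\end{enumerate}

\smallskip\noindent
\emph{Case 4: $d=3$.} Now $t(\fl)$ is the trace on $\fl$ of an inner automorphism
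of order $3$, and $\sum\dim\fl^i=\dim\fg-\varepsilon$. On a simple factor of a
proper Levi subalgebra this trace is nonnegative, with the following exceptions:
it can be $-1$ on $A_2$ and $A_5$, it is $-3$ on $E_6$ with fixed type $A_2^3$,
and it is $-2$ on $E_7$ with fixed type $A_2A_5$. The other values on $E_6$ and
$E_7$ are at least $3$ and $7$. Adding the center, $t(\fl^i)<0$ occurs only for
$A_2^2A_1\subset E_6$, where $t=-1$, and for the two gradings of $E_6$ and $E_7$
just named.

For $A_2^3\subset E_6$ we have $t(\fg)=-3$. So all $R_i=A_2^2A_1$ and
$\varepsilon=0$, whereas $\sum\dim\fl^i=60\ne78$.

For $A_2A_5\subset E_7$ and $A_2E_6\subset E_8$, a negative $t(\fl^i)$ would make
$\mu_i$ vanish on the factor $A_2$ of $\fg_0$. So all $t(\fl^i)\ge0$. This settles
$E_7$, where $t(\fg)=-2$. For $E_8$ we have $t(\fg)=5$, so
$\sum\dim\fl^i\ge243$. The Levi subalgebras of dimension more than $68$ are $E_7$,
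$D_7$, $E_6A_1$, $E_6$. They have dimensions $134$, $92$, $82$, $80$, and here
$t\ge8,2,4,5$. It follows that two of the $R_i$ are $D_7$ with $t=2$. The fixed
type is then $A_3^2$ or $A_4A_1^2$. Only the second is a Levi type in $A_2E_6$,
and it makes $\mu_i$ singular on the factor $A_2$. Two such $\mu_i$ contradict
\eqref{squares}.

For $A_8\subset E_8$ we have $t(\fg)=-4$. The negative values of $t(\fl^i)$ are
$-1,-1,-2$, for $E_7$, $E_6$, $E_6A_1$, with multiplicities $63$, $333$, $333$ on
$\CC^9$. If all three are negative then \eqref{squares} or (CB1) fails. Otherwise
two of the $R_i$ are $E_6A_1$ and $\varepsilon=0$. The third $\fl^i$ then has
dimension $84$, and there is no such Levi subalgebra.

\smallskip\noindent
\emph{Case 5: $d=5$.} Here $t(\fg)=-2$. By Vinberg's theory [Vi], a semisimple
$\ZZ/5\ZZ$-graded Lie algebra has $\dim\fl_1\le\dim\fl_0+c$, where $c$ is the
dimension of a Cartan subspace, and $4c$ is at most its rank. Apply this to
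$[\fl^i,\fl^i]$, which has rank at most $7$. Since $\fl^i$ has nonzero center,
$t(\fl^i)\ge0$, contrary to \eqref{two}.

\smallskip\noindent
\emph{Case 6: $d=6$.} Here $\fg_1=\CC^2\otimes\CC^3\otimes\CC^6$. By
\eqref{squares} all the $A_i$ are regular on $\CC^2$ and at least two are regular
on $\CC^3$. So $k(\End(\CC^2\otimes\CC^3))\le10+10+14$. Also
$k(\End\,\CC^6)\le38$, and the Cauchy-Schwarz inequality gives
$k(\fg_1)\le\sqrt{34\cdot38}<36$.
\end{proof}

\section{Rigid polygons and saturation}

In Sections 5.1--5.4 the root system $R$ is irreducible and $\lambda$ is
primitive. Section 5.5 deduces Theorem \ref{main}.

\subsection{Rigid polygons}

Let $\Gamma$ be a polygon of type $\lambda$. Suppose that a sequence of generic
polygons converges to $\Gamma$ and that each has a closing with subsystem $R'$.
By Proposition \ref{basic}b, $(R',\mu)$ is a reduction of $\lambda$, and so $R'$
has rank $n$. Hence
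\begin{equation}\label{low}
\tau_f=0\quad\hbox{for $f<n$, on all generic polygons near $\Gamma$.}
\end{equation}
The switches of $\Gamma$ also have type $\lambda$. So Lemma \ref{cross} and
\eqref{low} show that $\tau_n$ takes a single value $\tau_n(\Gamma)$ on the
generic polygons near $\Gamma$. The polygon $\Gamma$ is \emph{rigid} if
$\tau_n(\Gamma)>0$. In that case, by \eqref{holo}, $w$ is a product of $n$
reflections in linearly independent roots, and so it fixes no nonzero vector.

\begin{lemma}\label{position}
If $\Gamma$ is rigid then $dy_0\in P$, where $d$ is the index of the reduction
given by a sequence of closings with $n$ folds.
\end{lemma}
\begin{proof}
Use \eqref{cj} for the factorization \eqref{holo}. The roots
$\beta_1,\ldots,\beta_n$ are a basis of $\ZZ R'$ and
$gy_0-y_0=\mu_1+\mu_2+\mu_3\in Q$. So all $c_j(y_0)\in\frac1d\ZZ$, and by
\eqref{tri} all $\ip{y_0}{\beta_j}\in\frac1d\ZZ$. The vector $\delta=y_0-wy_0$ is
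congruent to $-(\mu_1+\mu_2+\mu_3)$ modulo $\ZZ R'$. By Lemma \ref{cyclic} it
generates $Q$ together with the $\beta_j$. Finally,
$\ip{y_0}{\delta}=\frac12\ip{\delta}{\delta}\in\ZZ$.
\end{proof}

\subsection{Triples of flags}

Let $X=(G/B)^3$ and write $\ell(B',B'')$ for the length of the relative position
of two Borel subgroups. A triple of dominant weights defines a notion of
semistability on $X$, by the Hilbert-Mumford inequalities. Only finitely many
linear forms in the weights occur in these inequalities. Semistable points exist
for $\lambda$, because $\lambda$ is balanced. If equality held in one of the
inequalities at a semistable point then $\lambda$ would have a reduction to a
proper Levi subsystem. So all the inequalities are strict at semistable points.
It follows that, for every regular rational triple $\lambda'$ close to $\lambda$,
the semistable locus $X^{ss}$ is the same as for $\lambda$ and consists of stable
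points.

\begin{lemma}\label{flags}
Some point $(B_1,B_2,B_3)$ of $X^{ss}$ has
$$\ell(B_1,B_2)+\ell(B_2,B_3)+\ell(B_3,B_1)=|R|+n.$$
\end{lemma}
\begin{proof}
Among the relative positions $(w_1,w_2,w_3)$ which occur in $X^{ss}$ choose one
of minimal total length. The locus $F\subseteq X^{ss}$ where it occurs is closed,
so $F/G$ is projective. It is also the quotient by $B^3$ of
$$\tilde F=\{(g_1,g_2,g_3)\in\textstyle\prod_kBw_kB\ |\
g_1g_2g_3=1,\ (B,g_1B,g_1g_2B)\in X^{ss}\}.$$
Let $B=TU$ and define $h\colon\prod_kBw_kB\to T^3$ by $g_k\in Uh_k\dot w_kU$.
Restrict the product map to a fiber of $h$. At a point of $\tilde F$ the image of
its differential is the sum of the nilradicals of the three Borel subalgebras.
This sum is $\fg$, because the stabilizer of a stable point is finite. Hence
$\tilde F$ is smooth, $h\colon\tilde F\to T^3$ is a submersion, and
$$\dim F/G=\ell(w_1)+\ell(w_2)+\ell(w_3)-\dim G.$$
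The map $h$ is equivariant when $B^3$ acts on $T^3$ by translations, through a
homomorphism $\phi\colon T^3\to T^3$. A character of the cokernel of $\phi$ gives
a regular function on $F/G$, which must be locally constant. Since $h$ is a
submersion, the character is trivial. So $\phi$ is an isogeny and every
character of $B^3$ has a multiple of the form $\chi\circ\phi$. The function
$\chi\circ h$ trivializes the corresponding line bundle. Thus an ample line
bundle on $F/G$ is trivial, and $\dim F/G=0$.
\end{proof}

For a polygon with regular sides and a set $S$ of roots define
$$a_k(S)=\#\{\beta\in S\ |\ \ip{\mu_k}{\beta}\ip{\mu_{k+1}}{\beta}<0\}
\quad\hbox{and}\quad a(S)=a_1(S)+a_2(S)+a_3(S).$$

\begin{lemma}\label{triangle}
There are generic closable polygons, with regular sides and type arbitrarily
close to $\lambda$, for which $a(R)\le2|R|+2n$.
\end{lemma}
\begin{proof}
Take $\lambda'$ as above and $(B_1,B_2,B_3)$ from Lemma \ref{flags}. View the
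$B_i$ as chambers at infinity in the building $\mathcal B$ over $\CC((t))$. As in
[KLM2], let $\varphi_i\colon\mathcal B\to\mathcal B$ move each point by
$\lambda_i'$ inside the sector from that point to $B_i$. These maps do not
increase distances. They preserve the union of the apartments of the maximal
tori of $G(\CC)$. On this cone
$$|\varphi_iy|^2=|y|^2+2b_i(y)+|\lambda_i'|^2,$$
where the $b_i$ are Lipschitz functions. Stability says that
$\sum b_i(y)\le-c|y|$ for some $c>0$. So $\varphi_3\varphi_2\varphi_1$ has a
bounded orbit. Since $\mathcal B$ is a complete CAT(0) space, it has a fixed point
$p_0$. Put $p_k=\varphi_kp_{k-1}$. This is a triangle with side lengths $\lambda'$.

The space of directions at $p_k$ is a spherical building of type $W$, and
projection to it from infinity does not increase gallery distance [KL]. Let
$c^-$, $c^+$ and $c'$ be its chambers pointing to $p_{k-1}$, to $p_{k+1}$ and to
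$B_k$. Then $c^-$ is opposite to $c'$, and $c^+$ points to $B_{k+1}$. Unroll the
triangle, using at $p_k$ the alcove entered by the outgoing side. An apartment
containing the alcoves at $p_{k-1}$ and $p_k$ contains both $c^-$ and $c^+$. So
$$\tfrac12a_k(R)=|R^+|-\ell(c^-,c^+)\le\ell(c',c^+)\le\ell(B_k,B_{k+1}).$$
Now move the vertices slightly into their alcoves.
\end{proof}

\subsection{Passages}

\begin{lemma}\label{gauss}
Suppose that a generic polygon with regular sides has a closing with subsystem
$R'$. Let $S=-S$ be a $W'$-stable set of roots and suppose that $f$ of the folds
have their roots in $S$. Then
$$a(S)\ge2|S|+2f.$$
\end{lemma}
\begin{proof}
Let $y_0+x(t)$, $0\le t\le1$, be the folded second side. Then $x(t)$ goes from
$\mu_1$ to $-w^{-1}\mu_3$, and its velocity goes from $\mu_2$ to $w^{-1}\mu_2$.
After a small move of $y_0$ we may assume that $x(t)$ is regular at the folds. Let
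$$b(t)=\#\{\alpha\in S\ |\ \ip{x(t)}{\alpha}\ip{\dot x(t)}{\alpha}<0\},$$
so that $b(0)=a_1(S)$ and $b(1)=|S|-a_2(S)$.

Each change of sign of a function $\ip{x(t)}{\alpha}$, $\alpha\in S$, lowers $b$
by one. Since $\mu_1=w^{-1}\mu_4$, there are at least $|S|-a_3(S)$ of these. At a
fold choose the root $\beta$ with $\ip{x}{\beta}>0$. Then $\ip{\dot x}{\beta}<0$
just before the fold. So the roots $\pm\beta$, if they are in $S$, lower $b$ by
two. The other roots moved by $s_\beta$ form pairs $\{\alpha,\alpha+\beta\}$. On
such a pair the values of $x$ and the values of $\dot x$ are in opposite order
before the fold and in the same order after it. This cannot raise $b$. Hence
$b(0)-b(1)\ge|S|-a_3(S)+2f$.
\end{proof}

A \emph{passage} of a polygon is a root $\gamma$ together with indices $j\le k$
such that
$$\ip{\mu_j}{\gamma}>0,\qquad
\ip{\mu_{j+1}}{\gamma}=\cdots=\ip{\mu_k}{\gamma}=0,\qquad
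\ip{\mu_{k+1}}{\gamma}>0.$$
The vertices $y_j,\ldots,y_k$ then lie on a hyperplane perpendicular to $\gamma$,
which the polygon enters from one side and leaves on the other. The difference
$k-j$ may be larger than the period.

\begin{prop}\label{passage}
Suppose that $m(\lambda)=0$ and that $\lambda$ is not exceptional. Then there is
a rigid polygon of type $\lambda$ with a passage $\gamma$ whose hyperplane is a
wall. Its holonomy is a product of $n$ reflections whose roots, together with
$\gamma$, generate $Q$.
\end{prop}
\begin{proof}
Move the polygons of Lemma \ref{triangle} by $W_{\mathrm{aff}}$ so that $y_0$ is
in the fundamental alcove. Pass to a sequence which converges to a polygon
$\Gamma$ of type $\lambda$, and along which the holonomy, the chambers of the
sides and the walls of a closing are constant. Let $R'$ be the subsystem of this
closing. Lemma \ref{gauss} for the set $R$ shows that there are at most $n$
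folds. By \eqref{low} there are exactly $n$, and $\Gamma$ is rigid. By Lemma
\ref{position} and Proposition \ref{basic}a the index $d$ is greater than $1$.

Let $S$ be as in Proposition \ref{zeros}. Lemma \ref{gauss} for $R\setminus S$,
together with $a(R)\le2|R|+2n$, gives
\begin{equation}\label{few}
a(S)\le2|S|\qquad\hbox{for the polygons of the sequence.}
\end{equation}
Consider the pairs $(\beta,j)\in S\times\ZZ$ modulo
$(\beta,j)\sim(w\beta,j+3)$. There are $3|S|$ classes, and by Proposition
\ref{zeros} more than $2|S|$ of them have $\ip{\mu_j}{\beta}\ne0$ for $\Gamma$.
For each of these, look at the next nonzero term of the periodic sequence
$(\ip{\mu_k}{\beta})_k$. If it has the opposite sign then the nearby polygons
have a sign change in between, and different classes give different sign
changes. By \eqref{few} this cannot happen for all of the classes. So $\Gamma$
has a passage with $\gamma\in S$, and $\gamma$ generates $Q/\ZZ R'$.

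By Lemma \ref{position}, $\ip{y_k}{\gamma}\in\frac1d\ZZ$. So there is a vector $v$
with $\ip{v}{R'}\subseteq\ZZ$ and $\ip{y_k+v}{\gamma}\in\ZZ$. Translation by $v$
takes the walls of $R'$ to walls, and hence it takes our closings to closings.
The polygon $\Gamma+v$ is as required.
\end{proof}

\subsection{Sliding}

The next theorem is the heart of the proof. A switch turns a passage into a
place where the polygon only touches the wall. The new polygon can be pushed
through the wall at the cost of one fold, and it can then be pushed further.

\begin{thm}\label{slide}
Let $\lambda$ be primitive and not exceptional, with $m(\lambda)=0$. Then there
are rational numbers $s_0<s_1$, each with denominator dividing the index of a
reduction of $\lambda$, such that
$$m(N\lambda)\ne0\qquad\hbox{whenever}\qquad
[s_0,s_1]\cap\tfrac1N\ZZ\ne\emptyset.$$
\end{thm}
\begin{proof}
Take $\Gamma$ from Proposition \ref{passage}. Shift the indices so that the
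vertices of the passage are $y_j,\ldots,y_0$, on the wall $H$. Let $\Gamma'$ be
the switch of $\Gamma$ at $(0,H)$, with holonomy $g'=gs_H$. By \eqref{run} it is
also the switch at $(k,H)$ for each $k$ with $j\le k\le0$. Therefore
\begin{equation}\label{touch}
y'_k=y_k\quad\hbox{for $j\le k\le1$,}\qquad\hbox{and}\qquad y'_{j-1}=s_Hy_{j-1}.
\end{equation}
So $y'_{j-1}$ and $y'_1$ are both strictly on the positive side of $H$. Each of
these switches takes $\Gamma'$ back to $\Gamma$.

\smallskip\noindent
\emph{Step 1: the line.} The linear part $ws_\gamma$ of $g'$ has determinant
$(-1)^{n+1}$, so it fixes a primitive vector $\xi\in P$. Since $w$ fixes no
nonzero vector, $\ip{\xi}{\gamma}\ne0$. Choose the sign so that
$\ip{\xi}{\gamma}<0$. Every translate of $\Gamma'$ along $\xi$ is a polygon of
type $\lambda$ with holonomy $g'$.

Apply \eqref{cj} to $g'$, written as a product of $n+1$ reflections whose roots
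generate $Q$. The linear relations among these roots form a line. As $y$ moves
along $\xi$, the vector $c(y)$ moves parallel to this line with nonzero speed.
Since $g'y_0-y_0\in Q$, the vector $c(y_0-s_0\xi)$ is integral for some $s_0$. By
\eqref{tri}, $y_0-s_0\xi\in P$. Put
$$\Gamma'_s=\Gamma'+(s-s_0)\xi,\qquad\hbox{so that the vertices of $\Gamma'_s$
lie in $P+s\xi$.}$$
If a switch of $\Gamma'_s$ is rigid then, by Lemma \ref{position}, the
denominator of $s$ divides the index of a reduction. This applies to $s_0$. Let
$s_1$ be the first $s>s_0$ which is an integer or for which a switch of
$\Gamma'_s$ is rigid.

\smallskip\noindent
\emph{Step 2: conservation.} Let $s_0<s<s_1$. No switch of $\Gamma'_s$ is rigid.
So, by Lemma \ref{cross}, $\tau_{n+1}$ takes a single value on the generic
polygons near $\Gamma'_s$. This value is locally constant in $s$, and hence it is
a constant $E$ on $(s_0,s_1)$.

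\smallskip\noindent
\emph{Step 3: $E>0$.} Fix a small $\eta>0$ and then $\epsilon>0$ much smaller than
$\eta^{1-j}$. Start with a generic polygon very close to
$\Gamma'_{s_0+\epsilon}$. By \eqref{touch} its vertices with indices
$j,\ldots,0$ are on the negative side of $H$, at distance $O(\epsilon)$. Those
with indices $j-1$ and $1$ are on the positive side. For $k=0,-1,\ldots,j$ in
turn, slide the $k$th vertex a fraction $\eta$ of the way towards the $(k+1)$st,
and move its translates under $g'$ with it. The polygon stays close to $\Gamma'$,
and we may arrange that walls are crossed one at a time.

A vertex which slides in this way always crosses a wall towards the next vertex.
So every crossing goes from $\Gamma^+$ to $\Gamma^-$ in Lemma \ref{cross}, and by
\eqref{count} no coefficient of $\tau$ increases. After the slide of the $k$th
vertex, the vertices with indices $k,\ldots,0$ are on the positive side of $H$, at
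distance at least a constant times $\eta^{1-k}$. At the end the part of the
polygon between the indices $j-1$ and $1$ does not cross $H$, whereas at the
start it crossed $H$ twice. Hence case (b) of Lemma \ref{cross} occurs at some
moment for the wall $H$ and an index between $j$ and $0$. The polygon $\Gamma^0$
of that moment is close to $\Gamma$. Therefore
$$E\ge\tau_n(\Gamma^0)=\tau_n(\Gamma)>0.$$

\smallskip
So $\Gamma'_s$ is closable for $s_0<s<s_1$, and also for $s=s_0$ and $s=s_1$ by
passing to the limit. If $Ns\in\ZZ$ then Proposition \ref{basic}a gives
$m(N\lambda)\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Use induction on $|R|$. Suppose that $\lambda$ has a reduction of class $0$ with
$R'\ne R$. No component of $R'$ has type $E_8$, and every $N$ allowed for $R$ is
allowed for each component of $R'$. So Proposition \ref{basic}c applies. We may
therefore assume that $\lambda$ is primitive. By Proposition \ref{basic}a we may
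also assume that $m(\lambda)=0$.

In types $E_7$ and $E_8$ the following observation will be needed. If $\lambda$
has a reduction of index $2$ whose components have types $A$ and $D$, and if $N$
is even, then $m(N\lambda)\ne0$. Indeed, the corresponding reduction of
$N\lambda$ has class $0$, and part (a) applies to it. This settles the exceptional
triples, for which only even $N$ are claimed.

In all other cases Theorem \ref{slide} applies. By Lemma \ref{cyclic}, the
interval $[s_0,s_1]$ contains the interval between two consecutive fractions
with denominator at most $M$, where $M=1,2,3,4,6$ in types $A$, $D$, $E_6$, $E_7$,
$E_8$. If these fractions have denominators $d$ and $d'$, then the interval
between them meets $\frac1N\ZZ$ exactly when $N\in\ZZ_{\ge0}d+\ZZ_{\ge0}d'$. This
holds for every $N$ if $d$ or $d'$ is $1$, which is always so in types $A$ and
$D$. The other pairs $\{d,d'\}$ are
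$$
\begin{array}{ll}
E_6\colon&\{2,3\},\\
E_7\colon&\{2,3\},\ \{3,4\},\\
E_8\colon&\{2,5\},\ \{3,5\},\ \{3,4\},\ \{4,5\},\ \{5,6\}.
\end{array}
$$
Intersecting the corresponding semigroups gives all the values of $N$ in the
theorem except $N=2$ for $E_7$. In that case, if $[s_0,s_1]$ misses $\frac12\ZZ$
then one of its endpoints has denominator $4$. So $\lambda$ has a reduction of
index $4$. This is contained in a reduction of index $2$, of type $A_1D_6$, and
the observation above applies. \qed

\begin{remark}\label{rem}
If every reduction of a primitive, nonexceptional triple has index at most $2$,
then the interval in Theorem \ref{slide} would contain an integer, and so
$m(\lambda)\ne0$. The obstacle to $N=1$ in type $E$ is that the sliding polygon
can be stopped by a rigid polygon of index at least $3$ before its vertices reach
$P$. That polygon need not satisfy \eqref{few}, and we do not know how to
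continue from it in the right direction. The proviso in Theorem \ref{main}d has a
separate source. It would be removed by a proof of Proposition \ref{zeros} for
$D_8\subset E_8$ when one of the $R_i$ is $E_7$.
\end{remark}

\end{document}
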